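\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\D{\Delta}
\def\mP{\mathbb{P}}
\def\mE{\mathbb{E}}
\DeclareMathOperator{\bouquet}{BOUQUET}

\begin{document}

\title{A short proof of a theorem of R\"odl, Sales, and Zhao on independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"odl, Sales, and Zhao extended the independence bound of Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi from hypergraphs of girth at least five to a class of non-uniform hypergraphs in which some cycles of length 2, 3 and 4 may occur. We give a short, self-contained proof of their theorem. It scans the vertices once and estimates two expectations. It also shows that the codegree assumption, the ban on linear 3-cycles, and the relation between the degrees and the number of vertices are all unnecessary.

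The same lemma shows, for $k\ge 4$, that a nonempty $n$-vertex $k$-graph with maximum $(k-2)$-degree at most $dn$ has an independent set of size $\Omega((\frac nd\log\frac nd)^{1/(k-1)})$. R\"odl, Sales, and Zhao obtained this with $\log\log$ in place of $\log$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and main results}

A set of vertices of a hypergraph $H$ is \emph{independent} if no edge lies inside it, and $\a(H)$ denotes the maximum size of such a set. We call $H$ a \emph{$k$-graph} if all its edges have size $k$. Keeping each of the $N$ vertices of $H$ with probability $p$, and then deleting a vertex from every surviving edge, shows that
\begin{equation}\label{eq:deletion}
\a(H)\ge pN-\sum_{e\in H}p^{|e|}.
\end{equation}
For a $k$-graph of average degree at most $t^{k-1}$, where $t\ge1$, the choice $p=1/t$ gives Spencer's bound $\a(H)\ge(1-1/k)N/t$ \cite{Sp}.

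One can do better when short cycles are absent. An \emph{$\ell$-cycle} is formed by distinct edges $e_1,\dots,e_\ell$ for which there are distinct vertices $v_i\in e_i\cap e_{i+1}$, with indices taken modulo $\ell$. Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi \cite{AKPSS} improved Spencer's bound by a factor of order $(\log t)^{1/(k-1)}$ for $k$-graphs with no cycle of length $2$, $3$ or $4$. Duke, Lefmann, and R\"odl \cite{DLR} showed that for $k\ge3$ it is enough that $H$ be \emph{linear}, that is, have no $2$-cycle.

R\"odl, Sales, and Zhao \cite{RSZ} found an extension that admits some $2$-cycles as well as edges of different sizes. Let $H=\{H_2,\dots,H_k\}$, where $H_i$ is the family of edges of size $i$. They say that $H$ has the $\bouquet$ property if the following five conditions hold.
\begin{enumerate}[i)]
\item Edges of different sizes share at most one vertex.
\item Distinct edges of size $i$ share $0$, $1$ or $i-1$ vertices.
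\item Every $3$-cycle whose edges meet pairwise in single vertices has at least two edges in $H_2$.
\item Every $4$-cycle $e_1,e_2,e_3,e_4$ has $e_1\cap e_3\neq\emptyset$ or $e_2\cap e_4\neq\emptyset$.
\item If $e_1,e_2,e_3\in H_3$ and $|e_1\cap e_2|=|e_2\cap e_3|=2$, then $|e_1\cap e_3|\neq1$.
\end{enumerate}
Write $\D_\ell(H)$ for the largest number of edges of $H$ that contain a given set of $\ell$ vertices. The main theorem of \cite{RSZ} is the following.

\begin{theorem}[R\"odl, Sales, and Zhao {\cite[Theorem 1.9]{RSZ}}]\label{thm:RSZ}
Fix $k\ge2$, let $N$ be sufficiently large, and let $(\log N)^3\le T\le N^{1/4k}$. Suppose that an $N$-vertex hypergraph $H=\{H_2,\dots,H_k\}$ has the $\bouquet$ property, that
\begin{equation}\label{eq:deg}
\D_1(H_i)\le T^{i-1}(\log T)^{\frac{k-i}{k-1}}\quad\text{for } 2\le i\le k,
\end{equation}
and that $\D_{i-1}(H_i)\le T/(\log T)^{i+1}$ for $3\le i\le k$. Then $\a(H)=\Omega\big(\frac NT(\log T)^{1/(k-1)}\big)$.
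\end{theorem}

The proof in \cite{RSZ} runs about $\log T$ rounds of the semi-random method. In each round the hypergraph is regularized and contracted, and its degrees and codegrees are tracked by correlation and concentration inequalities. We use none of these tools, and we prove a stronger statement.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $T_0$ such that the following holds for all $T\ge T_0$ and all $N$. If an $N$-vertex hypergraph $H=\{H_2,\dots,H_k\}$ satisfies Conditions i), ii), iv), v) and \eqref{eq:deg}, then
\[
\a(H)\ge\frac{N}{32\,T}(\log T)^{1/(k-1)}.
\]
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:RSZ}, because $T\ge(\log N)^3\ge T_0$ once $N$ is large.

\subsection{Other results and earlier methods}

Theorem~\ref{thm:RSZ} was motivated by a problem of Lo and Zhao \cite{LZ}. For $2\le \ell<k$, does $\D_\ell(H)\le dn^{k-\ell-1}$ force an $n$-vertex $k$-graph $H$ to have $\a(H)=\Omega((\frac nd\log\frac nd)^{1/(k-1)})$? The case $\ell=k-1$ was treated by Kostochka, Mubayi, and Verstra\"ete \cite{KMV}. For $\ell=k-2$, the bound is proved in \cite{RSZ} under extra assumptions, and in general with $\log\log$ in place of $\log$. Our key lemma removes the extra assumptions.

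\begin{theorem}\label{thm:codeg}
Fix $k\ge4$, and let $t>0$ and $\omega>1$. Let $H$ be an $n$-vertex $k$-graph with at least one edge such that $\D_1(H)\le t^{k-1}$ and $\D_\ell(H)\le t^{k-\ell}/\omega$ for $2\le\ell\le k-2$. Then $\a(H)=\Omega\big(\frac nt(\log\omega)^{1/(k-1)}\big)$.
\end{theorem}

\begin{corollary}\label{cor:LZ}
Fix $k\ge4$ and let $0<d<n$. Every $n$-vertex $k$-graph $H$ with at least one edge and $\D_{k-2}(H)\le dn$ has $\a(H)=\Omega\big((\frac nd\log\frac nd)^{1/(k-1)}\big)$.
\end{corollary}

Corollary~\ref{cor:LZ} strengthens Theorems 1.4 and 1.5 of \cite{RSZ}, and Theorem~\ref{thm:codeg} with $\omega=t^{\varepsilon}$ strengthens Theorem 1.7 there. We make no claim about the cases $2\le\ell\le k-3$ of the problem.

\medskip
Much has been learned about such bounds since \cite{AKPSS}. Li and Postle \cite{LP} obtained the logarithmic gain for triangle-free hypergraphs of any rank by a semi-random argument. Verstra\"ete and Wilson \cite{VW} gave a short proof for $k$-graphs with no $2$- or $3$-cycle. Our proof belongs to a third line of work, and takes the following from it.

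The algorithm in Section~\ref{sec:alg} is the weight process of Martinsson and Steiner \cite{MS}, in the hypergraph form found by Yu and Zhang \cite{YZ} and by Dhawan, Li, Methuku, Vo, and Yuan \cite{DLMVY}. Controlling large weights through $x\log x$ goes back to Johansson \cite{Jo}, and was applied to this kind of process by Dhawan \cite{Dh}. Basu, Dhawan, and Methuku \cite{BDM} prove an estimate for triangle-free graphs that has the same shape as our inequality \eqref{eq:marginal}.

The closest work is \cite{YZ}. In the terminology of Section~\ref{sec:alg}, it contains two theorems. One covers ordered hypergraphs in which no edge has an \emph{apex}, and is proved with an auxiliary process for each vertex. The other covers linear uniform hypergraphs without $4$-cycles, and is proved by bounding the number of apexes and estimating second moments of the weights. Neither theorem applies to all hypergraphs with the $\bouquet$ property. For instance, the complete $3$-graph on four vertices has the property, is not linear, and has an apex in every order.

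We add two observations. First, Conditions i), ii), iv) and v) already bound the number of apexes of an edge (Lemma~\ref{lem:apex}). Second, a bounded number of apexes costs only a factor $2$ in a direct first moment computation (Lemma~\ref{lem:key}). So no cycle has to be removed, and no auxiliary process or second moment is needed.

\medskip
Section~\ref{sec:pre} describes the algorithm and bounds the number of apexes. In Section~\ref{sec:key} we state the key lemma and deduce Theorem~\ref{thm:main}, and in Section~\ref{sec:proof} we prove the key lemma. Theorem~\ref{thm:codeg} and Corollary~\ref{cor:LZ}, which play no part in this argument, are proved in the appendix.

\medskip
\textbf{Notation.} Logarithms are natural, and implied constants depend only on $k$. We write $e\in H$ when $e$ is an edge of $H$, and $H[U]$ for the subhypergraph induced on $U$. The number of edges of $H$ containing a set $S$ is $\deg_H(S)$.

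\section{Random algorithm and structural results}\label{sec:pre}

\subsection{Random algorithm}\label{sec:alg}

Let $H$ be a hypergraph on $\{1,\dots,N\}$ whose edges have sizes between $2$ and $k$. An edge \emph{ends in $(v,u)$} if $u$ is its largest vertex and $v$ is its second largest. Thus $u$ is the only vertex of that edge greater than $v$. We write $v\to u$ if some edge ends in $(v,u)$. A vertex $v$ is an \emph{apex} of an edge $e$ if $v\notin e$ and $v\to u$ for at least two vertices $u\in e$.

The algorithm has parameters $0<p<\theta\le1/2$. It starts with $I=\emptyset$ and gives every vertex $u$ the weight $x_u=p$. For $v=1,\dots,N$ in turn, \emph{round $v$} is as follows.
\begin{enumerate}[(1)]
\item Put $a_v=x_v$ if $x_v\le\theta$, and $a_v=0$ otherwise. Let $R_v$ be the set of all $u$ for which some edge $e$ ends in $(v,u)$ and satisfies $e\setminus\{v,u\}\subseteq I$.
\item With probability $a_v$, add $v$ to $I$, set $x_v=1$, and set $x_u=0$ for all $u\in R_v$.
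\item If $v$ was not added, set $x_v=0$ and divide $x_u$ by $1-a_v$ for all $u\in R_v$.
\end{enumerate}
All vertices of $R_v$ are greater than $v$. Hence a vertex of $I$ keeps the weight $1$ once it is added. Until its own round, every vertex has weight either $0$ or at least $p$.

\begin{proposition}\label{prop:ind}
The final set $I$ is independent.
\end{proposition}

\begin{proof}
Let $e$ end in $(v,u)$, and suppose that $e\setminus\{u\}\subseteq I$. Then $u\in R_v$, so adding $v$ sets $x_u=0$. This weight stays $0$, so $a_u=0$ and $u\notin I$.
\end{proof}

\subsection{Structural results}

For edges $e$ and $f$, possibly equal, write $e\sim f$ if $|e\cap f|\ge2$.

\begin{proposition}\label{prop:equiv}
If $H$ satisfies i), ii) and v), then $\sim$ is transitive, and $e\sim f$ implies $|e\setminus f|\le1$.
\end{proposition}

\begin{proof}
By i) and ii), related edges have the same size and differ in at most one vertex. Let $e\sim f\sim g$ be distinct edges. They have a common size $i\ge3$, and $|e\cap g|\ge i-2$. This gives $e\sim g$ if $i\ge4$. If $i=3$, then v) excludes $|e\cap g|=1$, so again $e\sim g$.
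\end{proof}

\begin{lemma}\label{lem:apex}
If $H$ satisfies i), ii), iv) and v), then every edge has at most $2k^4$ apexes.
\end{lemma}

\begin{proof}
Fix distinct vertices $y,z$ and let $A=\{v: v\to y\text{ and }v\to z\}$. An edge contains at most $k^2/2$ pairs, so it suffices to show that $|A|\le4k^2$.

For each $v\in A$, choose an edge $f_v$ ending in $(v,y)$ and an edge $g_v$ ending in $(v,z)$. Every element of $A$ is smaller than both $y$ and $z$. Therefore
\[
z\notin f_v\ \text{ and }\ y\notin g_v\quad\text{for } v\in A,
\qquad\text{and}\qquad
v\notin f_u\cup g_u\quad\text{for } u<v\text{ in }A.
\]
So for $u\neq v$ in $A$ the edges $f_u,g_u,g_v,f_v$ are distinct, and they form a $4$-cycle through $u,z,v,y$. By iv),
\begin{equation}\label{eq:cross}
f_u\cap g_v\neq\emptyset\quad\text{or}\quad g_u\cap f_v\neq\emptyset.
\end{equation}
This also holds when $u=v$.

\begin{claim}\label{cl:few}
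A vertex $w\neq y$ lies in $f_u$ for at most $2k$ elements $u\in A$.
\end{claim}

\begin{proof}
Let $v$ be the largest such element. We show that every other such element $u$ lies in $f_v\cup g_v$, which has at most $2k$ vertices. Suppose not. Then $u\notin f_v\cup g_v$ and $v\notin f_u\cup g_u$, and from here on $u$ and $v$ play symmetric roles.

The edges $f_u$ and $f_v$ share $y$ and $w$, so $f_u\sim f_v$. Hence $f_u=K\cup\{u\}$ and $f_v=K\cup\{v\}$, where $K=f_u\cap f_v$. By \eqref{eq:cross}, one of $g_u$ and $g_v$ meets $K$, say $g_u$. Since $g_u$ also contains $u$, we have $g_u\sim f_u\sim f_v$, and so $f_v\sim g_u$. But $f_v\setminus g_u$ contains both $y$ and $v$, which contradicts Proposition~\ref{prop:equiv}.
\end{proof}

Now fix any $v\in A$. As $y\notin g_v$, Claim~\ref{cl:few} shows that $g_v$ meets $f_u$ for at most $2k^2$ elements $u\in A$. By the symmetry between $y$ and $z$, the edge $f_v$ meets $g_u$ for at most $2k^2$ elements $u\in A$. Thus \eqref{eq:cross} gives $|A|\le4k^2$.
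\end{proof}

\section{Key lemma and a proof of Theorem~\ref{thm:main}}\label{sec:key}

The key lemma says that when edges have few apexes, the loss in \eqref{eq:deletion} can be divided by a logarithm.

\begin{lemma}\label{lem:key}
Let $H$ be a hypergraph on $\{1,\dots,N\}$ with edges of sizes between $2$ and $k$. Suppose that every edge has at most $s$ apexes, where $s$ is a positive integer. Let $\theta=1/(2ks)$, $0<p<\theta$, and $L=\log(\theta/p)$. Then
\[
\a(H)\ge pN-\frac4L\sum_{e\in H}p^{|e|}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label the vertices $1,\dots,N$ in any way. By Lemma~\ref{lem:apex}, we may apply Lemma~\ref{lem:key} with $s=2k^4$ and $\theta=1/(4k^5)$. Put
\[
p=\frac{(\log T)^{1/(k-1)}}{16\,T}.
\]
If $T_0$ is large in terms of $k$, then $\theta/p\ge\sqrt T$, so $L\ge\frac12\log T$. By \eqref{eq:deg},
\[
\sum_{e\in H}p^{|e|}\le\sum_{i=2}^k\frac Ni\,\D_1(H_i)\,p^i\le pN\log T\sum_{i=2}^k\frac{16^{1-i}}{i}\le\frac{pN\log T}{30}.
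\]
Hence $\a(H)\ge pN(1-8/30)\ge pN/2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof}

Run the algorithm of Section~\ref{sec:alg} with parameters $p$ and $\theta$. Let $x_u(v)$ be the weight of $u$ after round $v$, with $x_u(0)=p$, and for an edge $e$ let
\[
X_e(v)=\prod_{u\in e}x_u(v).
\]
Write $\mE_v$ for expectation conditioned on the rounds before $v$. Those rounds determine $a_v$ and $R_v$. Note that $a_v\le\theta$ and $a_v\le x_v(v-1)$.

\subsection{Step 1}
We show that for every edge $e$ and every $0\le v\le N$,
\begin{equation}\label{eq:edge}
\mE X_e(v)\le2p^{|e|}.
\end{equation}
Consider round $v$ and put $r=|e\cap R_v|$.

Suppose that $v\in e$. The product vanishes unless $v$ is added to $I$ and $r=0$. In that case the factor $x_v(v-1)$ is replaced by $1$ and the other factors are unchanged. Since $v$ is added with probability $a_v\le x_v(v-1)$, we get $\mE_vX_e(v)\le X_e(v-1)$.

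Suppose that $v\notin e$. If $r=0$, the product does not change. If $r\ge1$, it vanishes with probability $a_v$ and is otherwise divided by $(1-a_v)^r$, so
\[
\mE_vX_e(v)=(1-a_v)^{1-r}X_e(v-1).
\]
The factor on the right is $1$ if $r=1$, and is always at most $(1-\theta)^{-k}$. Moreover, $r\ge2$ is possible only if $v$ is an apex of $e$.

Thus $\mE X_e$ can increase in at most $s$ rounds, and each time by a factor of at most $(1-\theta)^{-k}$. As $X_e(0)=p^{|e|}$ and $(1-\theta)^{ks}\ge1-ks\theta=1/2$, this proves \eqref{eq:edge}.

\subsection{Step 2}
Let $\varphi(x)=\frac xL\log\frac\theta x$ for $x>0$, and $\varphi(0)=0$. Note that $\varphi(p)=p$. We show that for all $v<u$,
\begin{equation}\label{eq:drift}
\mE_v\,\varphi(x_u(v))\ge\varphi(x_u(v-1))-\frac2L\sum_{e\text{ ends in }(v,u)}X_e(v-1).
\end{equation}
This is clear if $u\notin R_v$, since then the weight of $u$ does not change. Let $u\in R_v$ and $x=x_u(v-1)$. Using $a_v\le1/2$, we have
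\[
\mE_v\,\varphi(x_u(v))=(1-a_v)\,\varphi\Big(\frac x{1-a_v}\Big)=\varphi(x)+\frac xL\log(1-a_v)\ge\varphi(x)-\frac2L\,a_vx.
\]
By the definition of $R_v$, some edge $e$ ends in $(v,u)$ and has weight $1$ on all its other vertices. For this edge, $a_vx\le x_v(v-1)\,x=X_e(v-1)$, and \eqref{eq:drift} follows.

\subsection{Completing the proof}
Fix $u$ and let $x=x_u(u-1)$, so that $x=0$ or $x\ge p$. If $x=0$ or $x>\theta$, then $\varphi(x)\le0=a_u$. If $p\le x\le\theta$, then $\varphi(x)\le x=a_u$. So $a_u\ge\varphi(x)$ in all cases. Taking expectations in \eqref{eq:drift}, summing over $v<u$, and applying \eqref{eq:edge}, we obtain
\begin{equation}\label{eq:marginal}
\mP(u\in I)=\mE a_u\ge\mE\,\varphi(x_u(u-1))\ge p-\frac4L\sum_{e\in H:\ \max e=u}p^{|e|}.
\end{equation}
By Proposition~\ref{prop:ind} we have $\a(H)\ge\mE|I|$, so summing \eqref{eq:marginal} over $u$ proves the lemma. \qed

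\section{Appendix: Proofs of Theorem~\ref{thm:codeg} and Corollary~\ref{cor:LZ}}

As in \cite{RSZ}, we turn the $(k-1)$-sets of large degree into edges, and then sample and delete vertices in the manner of \cite{DLR}. The gain comes from not having to remove $4$-cycles or pairs of edges that share $k-1$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:codeg}]
Since $H$ has an edge, the bounds on $\D_1(H)$ and $\D_{k-2}(H)$ give $t\ge1$ and $\omega\le t^2$. For bounded $\omega$ the theorem follows from \eqref{eq:deletion} with $p=1/t$, so we assume that $\omega$ is large in terms of $k$.

Call a $(k-1)$-set \emph{heavy} if it lies in at least $t$ edges of $H$. Let $G$ consist of the heavy sets together with those edges of $H$ that contain no heavy set. Then $\a(H)\ge\a(G)$, and no edge of $G$ contains another. For a nonempty set $S$ of vertices put
\[
\sigma(S)=\sum_{e\in G:\ e\supseteq S}t^{-|e\setminus S|}.
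\]
If $|S|\ge k-1$, then $\sigma(S)\le1$ by the definition of $G$. If $|S|\le k-2$, then by double counting $S$ lies in at most $(k-1)\deg_H(S)/t$ heavy sets, so $\sigma(S)\le k\deg_H(S)\,t^{|S|-k}$. Hence
\begin{equation}\label{eq:sigma}
\sigma(S)\le k\ \text{ for all } S\ne\emptyset,\qquad
\sigma(S)\le\frac k\omega\ \text{ if } 2\le|S|\le k-2,\qquad
\sum_{e\in G}t^{-|e|}\le\frac{kn}t,
\end{equation}
where the last bound follows by summing the first over all singletons.

Call a triple $(e_1,e_2,e_3)$ of edges of $G$, not necessarily distinct, \emph{bad} if
\[
e_1\cap e_2\neq\emptyset\quad\text{and}\quad 2\le|e_3\cap(e_1\cup e_2)|\le k-2.
\]
Put $T=\omega^{1/(4k)}$ and $q=T/t\le1$, and let $U$ contain each vertex independently with probability $q$. To count bad triples, choose in turn $e_1$, the set $e_2\cap e_1$, the edge $e_2$, the set $e_3\cap(e_1\cup e_2)$, and the edge $e_3$. By \eqref{eq:sigma}, the expected number of bad triples in $G[U]$ is at most
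\[
T^{3k}\sum_{\text{bad triples}}t^{-|e_1\cup e_2\cup e_3|}\le T^{3k}\cdot\frac{kn}t\cdot2^kk\cdot2^{2k}\frac k\omega=\frac{8^kk^3}{T^k}\cdot\frac nt\le\frac{qn}2.
\]
Delete one vertex of each such triple. This leaves a set $W\subseteq U$ with $\mE|W|\ge qn/2$ such that $G[W]$ has no bad triple. Order $W$ in any way.

\begin{claim}\label{cl:one}
Every edge of $G[W]$ has at most one apex in $G[W]$.
\end{claim}

\begin{proof}
All edges in this proof belong to $G[W]$. Call two distinct edges \emph{close} if they share at least two vertices. There is no bad triple with $e_1=e_2$, and no edge contains another. Hence close edges both have size $k$ and share exactly $k-1$ vertices.

Let $v$ be an apex of $e$, and let $g$ and $h$ end in $(v,y)$ and $(v,z)$, where $y,z\in e$ are distinct. Then $v\notin e$, $z\notin g$ and $y\notin h$. So $e,g,h$ are distinct and pairwise intersecting, and each meets the union of the other two in at least two vertices. As there is no bad triple, each meets that union in at least $k-1\ge3$ vertices, and is therefore close to one of the other two. Thus one of the three edges is close to both of the others. Those two then share at least $k-2\ge2$ vertices, so all three pairs are close. It follows that $g=(e\setminus\{z\})\cup\{v\}$ and $h=(e\setminus\{y\})\cup\{v\}$.

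Suppose that $e$ has another apex $v'$. By the same argument, $(e\setminus\{w\})\cup\{v'\}$ is an edge for two vertices $w\in e$, so we may take $w\neq z$. This edge shares exactly $k-2\ge2$ vertices with $g$, which is impossible.
\end{proof}

Apply Lemma~\ref{lem:key} to $G[W]$ with $s=1$ and $p=\lambda/T$, where $\lambda^{k-1}=(\log T)/(32k)$. As $\omega$ is large, $\lambda\ge1$ and $L=\log(T/(2k\lambda))\ge\frac12\log T$. Taking expectations over $U$, and using $pq=\lambda/t$ and \eqref{eq:sigma}, we get
\[
\a(H)\ge p\,\mE|W|-\frac4L\sum_{e\in G}(pq)^{|e|}\ge\frac{\lambda n}{2t}-\frac8{\log T}\cdot\frac{\lambda^kkn}t=\frac{\lambda n}{4t}.
\]
Since $\log T=(\log\omega)/(4k)$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LZ}]
Define $t$ by $t^{k-1}=dn^{k-2}$, and put $\omega=n/t=(n/d)^{1/(k-1)}>1$. For $1\le\ell\le k-2$, an $\ell$-set lies in at most $n^{k-2-\ell}$ sets of size $k-2$. Hence
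\[
\D_\ell(H)\le dn^{k-1-\ell}=t^{k-\ell}/\omega^{\ell-1},
\]
and Theorem~\ref{thm:codeg} gives $\a(H)=\Omega\big(\omega(\log\omega)^{1/(k-1)}\big)=\Omega\big((\frac nd\log\frac nd)^{1/(k-1)}\big)$.
\end{proof}

\end{document}
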